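\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
{\bf A direct proof of the uniqueness of\\ homogeneous symplectic structures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
Namikawa proved that two symplectic structures of the same nonzero weight on a
normal affine variety with a good $\mathbf{C}^*$-action differ by an equivariant
automorphism. We prove this theorem, in the same generality, by solving a linear
ordinary differential equation on each graded piece of the coordinate ring.
The proof uses neither deformation theory nor the theory of algebraic groups,
and it constructs the automorphism.
\end{abstract}

\begin{center}
{\bf Introduction}
\end{center}

Let $X = \mathrm{Spec}\,R$ be a normal complex affine variety with a
$\mathbf{C}^*$-action. The action is {\em good} if the corresponding grading has
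the form $R = \oplus_{i \geq 0}R_i$ with $R_0 = \mathbf{C}$. A {\em symplectic
structure of weight $l$} on $X$ is a closed, everywhere non-degenerate algebraic
2-form $\omega$ on $X_{reg}$ such that $\lambda^*\omega = \lambda^l\omega$ for all
$\lambda \in \mathbf{C}^*$. This note gives an elementary proof of the following
global Darboux theorem, due to Namikawa [Na, Theorem (3.1)].
\vspace{0.2cm}

{\bf Theorem (2.1)}. {\em Let $X$ be a normal affine variety with a good
$\mathbf{C}^*$-action, and let $\omega$ and $\omega'$ be symplectic structures on
$X$ of weight $l \ne 0$. Then $\phi^*\omega' = \omega$ for some
$\mathbf{C}^*$-equivariant automorphism $\phi$ of $X$.}
\vspace{0.2cm}

The proof in [Na] has two stages. The first shows that homogeneous first order
deformations of the Poisson bracket are trivial, by comparing the
Lichnerowicz--Poisson complex with the de Rham complex. The second turns this
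infinitesimal statement into a global one. It rests on the following facts:
the closed 2-forms of weight $l$ form a finite dimensional space, by coherence of
the sheaf of reflexive 2-forms; the non-degenerate ones form a Zariski open
subset; the equivariant automorphisms form an algebraic group acting on this
subset; and first order rigidity makes each orbit open. Connectedness then leaves
only one orbit. Rigidity and connectedness had been combined earlier to prove
the uniqueness of complex contact structures on a compact simply connected
manifold ([N-T], [L-S]; see [LeB, Proposition 2.3]).

We use neither stage. Instead we join $\omega$ to $\omega'$ inside the complex
line through them, and apply Moser's path method [Mo]. The obstacle to that method
is that $X_{reg}$ is not compact, so a trajectory might leave it in finite time.
Moreover, the flow of an algebraic vector field need not be algebraic. One
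observation removes both difficulties: {\em Moser's vector field preserves each of
the finite dimensional spaces $R_i$, so on functions its flow is given by a linear
differential equation.}

The ingredients are classical, and our contribution is only to show that they
suffice. The primitive in Lemma (1.1) is the one used in [Na], where it is credited
to Naruki [Naru]. Lemma (1.2) is the analogue for cones of an observation on contact
forms in [LeB, Section 2]. Proposition (2.2) is a time-dependent version of the usual
exponentiation of a locally finite derivation. All three are proved below.

Moser's method has been applied to singular spaces before. It appears in
[Na, Proposition (1.1)] for quotient singularities, where one can work on a smooth
cover. Xu and Zhuang [X-Z, Theorem A.1] combine it with an exactness theorem of
Kaledin to prove a Darboux theorem for analytic germs of rational singularities.
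Theorem (2.1) asks for an algebraic, equivariant automorphism, and it allows
singularities that are not rational, such as the cone $x^4+y^4+z^4=0$ with its
residue form of weight $-1$. Our proof needs nothing about the singularities beyond
normality.

Section 1 contains the two lemmas, and Section 2 the proof of the theorem.
\vspace{0.3cm}

{\bf 1. Homogeneous forms on an affine cone}
\vspace{0.1cm}

From now on $X = \mathrm{Spec}\,R$ is a normal affine variety of dimension $2n>0$
with a good $\mathbf{C}^*$-action. Forms and vector fields on $X_{reg}$ are
algebraic. A function or form $\eta$ has weight $k$ if
$\lambda^*\eta = \lambda^k\eta$ for all $\lambda \in \mathbf{C}^*$. The space $R_i$
of functions of weight $i$ is finite dimensional, because $R$ is generated by
finitely many elements of positive weight.

Normality gives $\Gamma(X_{reg}, O_X) = R$. If $\omega$ is a symplectic structure of
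weight $l$, then $\omega^n$ vanishes nowhere on $X_{reg}$, and therefore
\begin{equation}\label{ratio}
\eta/\omega^n \in R_i \quad \mbox{for every $2n$-form $\eta$ of weight $nl+i$ on }
X_{reg}.
\end{equation}

{\bf Lemma (1.1)}. {\em Let $\beta$ be a closed 2-form of weight $l \ne 0$ on
$X_{reg}$. Then $\beta = d\alpha$ for a 1-form $\alpha$ of weight $l$.}
\vspace{0.15cm}

{\em Proof}. Let $\zeta$ be the vector field generating the action, and put
$\alpha := l^{-1}i_{\zeta}\beta$. This form has weight $l$ since $\zeta$ is invariant.
Cartan's formula gives $d\alpha = l^{-1}L_{\zeta}\beta = \beta$. Q.E.D.
\vspace{0.2cm}

{\bf Lemma (1.2)}. {\em Let $\omega$ and $\omega'$ be symplectic structures of
weight $l$. Then
$$ (\omega + t(\omega' - \omega))^n = p(t)\,\omega^n $$
for a polynomial $p \in \mathbf{C}[t]$, and there is a smooth path
$\gamma: [0,1] \to \mathbf{C}$ from $0$ to $1$ that avoids the roots of $p$.}
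\vspace{0.15cm}

{\em Proof}. On the left hand side, the coefficient of each power of $t$ is a
$2n$-form of weight $nl$. It is a constant multiple of $\omega^n$ by (\ref{ratio}),
since $R_0 = \mathbf{C}$. Both $p(0)$ and $p(1)$ are nonzero, because $\omega$ and
$\omega'$ are non-degenerate. So $p$ has finitely many roots, and their complement
is a connected open subset of $\mathbf{C}$ containing $0$ and $1$. Q.E.D.
\vspace{0.3cm}

{\bf 2. Construction of the equivalence}
\vspace{0.1cm}

With $X$ as in Section 1, we now prove the theorem of the Introduction.
\vspace{0.2cm}

{\bf Theorem (2.1)}. {\em If $\omega$ and $\omega'$ are symplectic structures on $X$
of weight $l \ne 0$, then $\phi^*\omega' = \omega$ for some
$\mathbf{C}^*$-equivariant automorphism $\phi$ of $X$.}
\vspace{0.2cm}

The next proposition takes the place of compactness in Moser's method. A dot
denotes the derivative with respect to the real parameter $s \in [0,1]$.
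\vspace{0.2cm}

{\bf Proposition (2.2)}. {\em Let $v_s$ $(0 \le s \le 1)$ be vector fields on
$X_{reg}$. Assume that, for every $i$, one has $v_s(R_i) \subset R_i$ and the
endomorphism $v_s\vert_{R_i}$ depends smoothly on $s$. Then the flow of $v_s$ exists
on $X_{reg}$ for all $s \in [0,1]$, and it is the restriction of a family of
$\mathbf{C}^*$-equivariant algebraic automorphisms $\phi_s$ of $X$ with
$\phi_0 = id$.}
\vspace{0.15cm}

{\em Proof}. On the finite dimensional space $R_i$, consider the linear equation
\begin{equation}\label{ode}
\dot{u}_s = -v_s(u_s).
\end{equation}
For each initial value it has a unique solution on the whole of $[0,1]$, and the maps
$\Psi_s: u_0 \mapsto u_s$ form a smooth path in $GL(R_i)$. Taking the sum over $i$, we
get graded linear bijections $\Psi_s: R \to R$.

Let $f \in R_i$ and $g \in R_j$. Since $v_s$ is a derivation, the product
$\Psi_s(f)\Psi_s(g)$ solves (\ref{ode}) in $R_{i+j}$ with initial value $fg$. By
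uniqueness it equals $\Psi_s(fg)$. Thus $\Psi_s$ is an automorphism of the graded
algebra $R$.

Let $\phi_s$ be the equivariant automorphism of $X$ with $\phi_s^* = \Psi_s^{-1}$.
Like every automorphism, it preserves $X_{reg}$. Differentiating $\Psi_s^{-1}$ on
each $R_i$ gives
$$ \frac{d}{ds}\,\phi_s^*f = -\Psi_s^{-1}\dot{\Psi}_s\Psi_s^{-1}f
 = \phi_s^*(v_s(f)) \qquad (f \in R). $$
Now let $f$ run through homogeneous generators of $R$, which are the coordinates of
an affine embedding of $X$. We see that $\phi_s(x)$ is smooth in
$(s,x) \in [0,1] \times X_{reg}$, and that $s \mapsto \phi_s(x)$ is the integral curve
of $v_s$ starting at $x$. Q.E.D.
\vspace{0.2cm}

{\bf Proof of Theorem (2.1)}. Write $\omega' - \omega = d\alpha$ as in Lemma (1.1),
and take $p$ and $\gamma$ as in Lemma (1.2). The forms
$$ \omega_s := \omega + \gamma(s)\,d\alpha $$
are symplectic, with $\omega_0 = \omega$ and $\omega_1 = \omega'$. Define vector
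fields $v_s$ on $X_{reg}$ by
$$ i_{v_s}\omega_s = -\dot{\gamma}(s)\,\alpha. $$
For $f \in R_i$, the $(2n+1)$-form $df \wedge \omega_s^n$ is zero. Contracting it with
$v_s$ gives $v_s(f)\,\omega_s^n = n\,df \wedge i_{v_s}\omega_s \wedge \omega_s^{n-1}$,
that is,
\begin{equation}\label{field}
v_s(f) = \frac{n\,\dot{\gamma}(s)}{p(\gamma(s))} \cdot
\frac{\alpha \wedge df \wedge (\omega + \gamma(s)\,d\alpha)^{n-1}}{\omega^n}.
\end{equation}
By (\ref{ratio}), the second factor is a polynomial in $\gamma(s)$ with coefficients
in $R_i$. So Proposition (2.2) applies, and the flow $\phi_s$ of $v_s$ consists of
equivariant automorphisms of $X$. As $\omega_s$ is closed, Cartan's formula gives
$L_{v_s}\omega_s = -\dot{\gamma}(s)\,d\alpha = -\dot{\omega}_s$. Hence on $X_{reg}$
$$ \frac{d}{ds}\,\phi_s^*\omega_s
 = \phi_s^*(L_{v_s}\omega_s + \dot{\omega}_s) = 0, $$
and $\phi := \phi_1$ satisfies $\phi^*\omega' = \omega$. Q.E.D.
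\vspace{0.2cm}

{\bf Example (2.3)}. Let $X = \mathbf{C}^{2n}$ with the scalar action, so that $l = 2$
and the forms have constant coefficients. Write $\omega'(x,y) = \omega(Ax,y)$ and
$A_s := I + \gamma(s)(A - I)$. Then $v_s(x) = -\frac{1}{2}A_s^{-1}\dot{A}_s x$. The
matrices $A_s$ commute with each other, so $\phi = A^{-1/2}$, with the branch obtained
by continuation along $\gamma$. When $\omega' = -\omega$, the real segment from
$\omega$ to $\omega'$ passes through the zero form. This is why $\gamma$ must be
allowed to leave the real axis.
\vspace{0.2cm}

{\bf Remark (2.4)}. The automorphism $\phi$ commutes with every
$\mathbf{C}^*$-equivariant automorphism $h$ of $X$ that multiplies $\omega$ and
$\omega'$ by the same constant $c$. Indeed, $h$ preserves $\zeta$, so
$h^*\alpha = c\,\alpha$. By (\ref{field}), $h^*$ commutes with $v_s$ on $R$. It
therefore carries solutions of (\ref{ode}) to solutions, and so commutes with
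$\Psi_s$. Thus Theorem (2.1) holds equivariantly for any group of such automorphisms,
reductive or not. A torus-equivariant uniqueness statement for the cones attached to
symplectic singularities appears in [Od, Section 4.1].
\vspace{0.2cm}

{\bf Remark (2.5)}. The hypothesis $l \ne 0$ enters only through Lemma (1.1). The same
proof therefore works for $l = 0$ whenever $\omega' - \omega$ is the differential of a
1-form of weight $0$ on $X_{reg}$. Some such condition is needed, as the cone over the
Fermat cubic curve shows [Na, Remark (3.3)].
\vspace{0.3cm}

\begin{center}
{\bf References}
\end{center}

[LeB] LeBrun, C.: Fano manifolds, contact structures, and quaternionic geometry,
Internat. J. Math. {\bf 6} (1995), 419--437

[L-S] LeBrun, C., Salamon, S.: Strong rigidity of positive quaternion-K\"{a}hler
manifolds, Invent. Math. {\bf 118} (1994), 109--132

[Mo] Moser, J.: On the volume elements on a manifold, Trans. Amer. Math. Soc.
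{\bf 120} (1965), 286--294

[Na] Namikawa, Y.: Equivalence of symplectic singularities, Kyoto J. Math. {\bf 53}
(2013), 483--514; arXiv:1102.0865

[Naru] Naruki, I.: Some remarks on isolated singularity and their application to
algebraic manifolds, Publ. Res. Inst. Math. Sci. {\bf 13} (1977/78), 17--46

[N-T] Nitta, T., Takeuchi, M.: Contact structures on twistor spaces, J. Math. Soc.
Japan {\bf 39} (1987), 139--162

[Od] Odaka, Y.: Symplectic singularity as hyperK\"{a}hler cone, arXiv:2610.35510

[X-Z] Xu, C., Zhuang, Z.: Stable degeneration, non-degenerate forms, and Kaledin's
conjecture (with an appendix by H. Guenancia), arXiv:2606.02401

\end{document}
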